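\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\numberwithin{equation}{section}
\newcommand\bbz{\mathbb Z}
\newcommand\bbr{\mathbb R}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\Om{\Omega}
\newcommand\calb{\mathcal B}
\newcommand\calg{\mathcal G}
\newcommand\call{\mathcal L}
\newcommand\ee[1]{\mathbf e_{#1}}
\newcommand\ff[1]{\mathbf f_{#1}}
\newcommand\cls{\preccurlyeq}
\DeclareMathOperator\bad{bad}
\DeclareMathOperator\res{res}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\soc{soc}

\title{Regularisation of multipartitions, crystals\\ and decomposition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
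\maketitle

\begin{abstract}
Fayers showed that generalised regularisation maps on partitions are isomorphisms between models of the basic crystal for $\widehat{\mathfrak{sl}}_e$. We extend this theorem to every dominant weight, and to a family of models containing those of Fayers, Sam--Tingley, Uglov and Kleshchev. This gives a new algorithm for the Mullineux map for Ariki--Koike algebras.

We then lift Fayers's isomorphisms to modules. Over any field, a partition in any of his models labels a Specht module containing the corresponding simple module exactly once, in a degree which we determine, and each model is a unitriangular basic set. We also prove a version of James's regularisation theorem for all Specht modules in every level.
\end{abstract}

\tableofcontents

\section{Introduction}

The crystal $B(\La)$ of an irreducible highest-weight module for $\widehat{\mathfrak{sl}}_e$ indexes the simple modules for a tower of Ariki--Koike algebras; when $\La=\La_0$, these are the Iwahori--Hecke algebras of the symmetric groups. This crystal has many combinatorial models. It is natural to ask how to pass from one model to another, and what the different labels of a simple module say about that module.

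Building on work of Berg \cite{berg}, Fayers \cite{f2} constructed a family of models for $B(\La_0)$ depending on a real number $y\in[1,e-1]$. The main theorem of \cite{f3} says that the models on the two sides of a rational value of $y$ are identified by a regularisation map due to Millan Berdasco \cite{mb}. For arbitrary $\La$, Sam and Tingley \cite{st} used quiver varieties to generalise Fayers's models; their combinatorial description applies to parameters which are positive and ``aligned''. There are also the older models on Kleshchev and Uglov multipartitions, the isomorphisms between which were found by Jacon and Lecouvey \cite{jl1}.

Our first main result, Theorem~\ref{main}, covers all of these models at once. For $\La$ of level $\ell$, we attach a model of $B(\La)$ to \emph{every} point of $\bbr^{\ell+1}$, and we show that any perturbation of the point induces an isomorphism given by a regularisation map. The proof is elementary. The main theorem of \cite{f3} is the case $\ell=1$, and in Section~\ref{mullsec} we extend the resulting algorithm for the Mullineux map to all levels.

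Our second main result, Theorem~\ref{decomp}, is new even for symmetric groups. James \cite{james} introduced regularisation in order to find a composition factor of multiplicity $1$ in each Specht module. His theorem concerns the value $y=1$. We prove it for every real $y\in[1,e-1]$ and every partition without $y$-bad hooks, together with the graded form given for $y=1$ in \cite{f1}. Thus each of Fayers's isomorphisms preserves a distinguished composition factor. We also prove the theorem in every level for integral parameters, where it applies to all multipartitions. We do not know whether it holds for arbitrary parameters when $\ell>1$.

There is some related work on this second question. Millan Berdasco \cite{mb} announces a multiplicity-one theorem for $\ell=1$ and integral $y$. It assumes that the regularised partition is $e$-regular, and in general concerns a different composition factor from ours. Kleshchev and Uglov multipartitions are known to give unitriangular basic sets \cite{gj,bow}. Allen et al.\ \cite{allen} conjecture an analogue of James's theorem for $e=\ell=2$; we do not address their formulation.

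Several of our tools are borrowed. The function $\sigma_i$ below and its use in reducing signatures come from \cite{f3}, and are close to Nakajima's monomial crystal, whose relevance is explained in \cite{ting,st}. Reading the boundary of a partition as a periodic family of paths follows Loehr and Warrington \cite{lw}, and building a partition ladder by ladder goes back to James.

\section{Multipartitions}

In this section we define ladders for multipartitions, and single out the multipartitions which will appear in our crystals.

\subsection{Elementary notation}

We fix integers $e\ge2$ and $\ell\ge1$ and residues $\kappa_1,\dots,\kappa_\ell\in\bbz/e\bbz$, and put $\La=\La_{\kappa_1}+\dots+\La_{\kappa_\ell}$. We write $[\mathsf P]$ for $1$ if the statement $\mathsf P$ is true, and $0$ otherwise.

A \emph{node} is a triple $(r,c,m)$ of integers with $r,c\ge0$ and $1\le m\le\ell$; note that we number rows and columns from $0$. This node lies on \emph{diagonal} $c-r$ of \emph{component} $m$, and its \emph{residue} is $\kappa_m+c-r$. An \emph{$i$-node} is a node of residue $i$. A \emph{multipartition} is an $\ell$-tuple of partitions, which we identify with its set of nodes, drawn in the English convention. Addable and removable nodes and hooks have their usual meanings. Since $e\ge2$, adding an $i$-node does not affect whether any other $i$-node is addable or removable.

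\subsection{Depth and ladders}

A \emph{parameter} is any point $\xi=(y;\theta_1,\dots,\theta_\ell)\in\bbr^{\ell+1}$. It defines the \emph{depth}
\[
d(r,c,m)=\theta_m+yr+(e-y)c.
\]
A \emph{ladder} is a non-empty set consisting of all the nodes with a given depth and residue. Two multipartitions are \emph{equivalent} if they have equally many nodes in each ladder, and we refer to the equivalence classes simply as \emph{classes}. When several parameters are in use we write $d_\xi$, $\xi$-class, and so on. When $\ell=1$ we take $\kappa_1=0$ and $\theta_1=0$, and identify $\xi$ with $y$.

Let $n_i^\la(u)$ be the number of $i$-nodes of $\la$ of depth $u$, and $N_i^\la(u)$ the number of depth at least $u$. Define
\[
\sigma_i^\la(u)=\#\{\text{addable $i$-nodes of depth }u\}-\#\{\text{removable $i$-nodes of depth }u-e\}.
\]

\begin{lemma}\label{sigma}
Let $\omega_i(u)$ be the number of $m$ with $\kappa_m=i$ and $\theta_m=u$. Then
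\[
\sigma_i^\la(u)=\omega_i(u)+n_{i+1}^\la(u-y)+n_{i-1}^\la(u-e+y)-n_i^\la(u)-n_i^\la(u-e).
\]
In particular, $\sigma_i^\la$ depends only on the class of $\la$.
\end{lemma}

\begin{proof}
For a node $(r,c)$ in any one component, the expression
\[
[r=c=0]+[(r-1,c)\in\la]+[(r,c-1)\in\la]-[(r,c)\in\la]-[(r-1,c-1)\in\la]
\]
equals $1$ if $(r,c)$ is addable, $-1$ if $(r-1,c-1)$ is removable, and $0$ otherwise. Sum this over the $i$-nodes of depth $u$.
\end{proof}

\subsection{Strands and good multipartitions}\label{strandsec}

Given $\la$, let $H_m(p)$ be the depth of the first node on diagonal $p$ of component $m$ which is not in $\la$. Each step $H_m(p+1)-H_m(p)$ is either $e-y$ or $-y$; we call these steps \emph{rises} and \emph{falls} respectively, whatever their signs. A fall into $p$ followed by a rise corresponds to an addable node of depth $H_m(p)$. A rise followed by a fall corresponds to a removable node of depth $H_m(p)-e$.

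The \emph{strands} of $\la$ are the functions $q\mapsto H_m(q-s)$, one for each $m$ and each integer $s$ in the coset $\kappa_m$. Thus the values of the strands at a given $q\in\bbz$ correspond to the diagonals of residue $q$. We consider unordered pairs of different strands, identifying two pairs if they differ by a simultaneous translation by a multiple of $e$.

The difference $\Delta$ of two strands changes by $0$ or $\pm e$ at each step. If its values are not multiples of $e$, then a \emph{crossing} of the pair is a change of sign of $\Delta$; otherwise the pair has no crossings. We define $\bad(\la)$ by summing over all pairs half the number of crossings, rounded down, and we say that $\la$ is \emph{good} if $\bad(\la)=0$. So $\la$ is good if no two strands cross twice. For the empty multipartition $\varnothing$ every $\Delta$ is monotone, so $\varnothing$ is good.

\begin{lemma}\label{badlem}\leavevmode
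\begin{enumerate}
\item If $x$ is an addable $i$-node of $\la$, then
$\displaystyle\bad(\la\cup x)=\bad(\la)+\sum_{d(x)<u<d(x)+e}\sigma_i^\la(u)$.
\item $\bad(\la)$ depends only on the class of $\la$.
\item If $\la$ is good, it does not have a removable $i$-node $x$ and an addable $i$-node $x'$ with $0<d(x')-d(x)<e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Adding $x$ raises the value of a strand at some $q$ from $d(x)$ to $d(x)+e$. Subtract a second strand, with value $u$ at $q$. The sign of the difference is affected only if $d(x)<u<d(x)+e$. In that case the signs at $q-1,q,q+1$ change from $(-,-,-)$ to $(-,+,-)$ if the second strand has an addable node at $q$, and from $(+,-,+)$ to $(+,+,+)$ if it has a removable node. Otherwise the two outer signs differ, and the number of crossings is unchanged. If both strands come from the component containing $x$ then the difference is altered in two places, but these are at least $e\ge2$ apart, so their effects add. This proves (1), and the pattern $(-,+,-)$ proves (3).

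By Lemma~\ref{sigma}, the sum in (1) consists of a term depending only on the ladder of $x$, together with a term
\[
[\res x'=i+1][-y<\delta<e-y]+[\res x'=i-1][y-e<\delta<y]-[\res x'=i][0<|\delta|<e]
\]
for each $x'\in\la$, where $\delta=d(x')-d(x)$. This term is symmetric in $x$ and $x'$. Hence $\bad(\la)$ is a sum, over nodes and unordered pairs of nodes of $\la$, of terms depending only on their ladders. This gives (2).
\end{proof}

Suppose $\ell=1$ and $0<y<e$, and write $H=H_1$. For $t\ge1$ we have $H(p+et)-H(p)=e(w-yt)$, where $w$ is the number of rises between $p$ and $p+et$. This is negative for $p\ll0$ and positive for $p\gg0$. A hook of length $et$ is a rise followed $et$ steps later by a fall, and its arm length is the number of rises in between. So when $yt\notin\bbz$, the changes from positive to negative correspond to the hooks of length $et$ and arm length $\lfloor yt\rfloor$. These are the \emph{$y$-bad hooks} of \cite{f3}, and $\bad(\la)$ counts them. Taking $t=1$, we see that if $\la$ is good and $y\notin\bbz$, then there is $p_0$ such that
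\begin{equation}\label{unimodal}
H(p+e)<H(p)\ \text{ for }p<p_0,\qquad H(p+e)>H(p)\ \text{ for }p\ge p_0.
\end{equation}

\section{Crystals}

As in \cite{f3}, we regard a crystal as a directed graph with arrows labelled by $\bbz/e\bbz$, and write $\ff i$ and $\ee i$ for the operations of following an $i$-arrow forwards and backwards.

\subsection{A family of crystals}\label{familysec}

Let $\calg_\xi$ be the set of good classes. To form the \emph{$i$-signature} of a class, run through the real numbers $u$ in decreasing order, writing $\sigma_i(u)$ signs $+$ if $\sigma_i(u)>0$, and $-\sigma_i(u)$ signs $-$ if $\sigma_i(u)<0$. We say that these signs have \emph{position} $u$. Now cancel adjacent pairs $+-$ for as long as possible.

If the first surviving $+$ has position $u$, then $\ff i$ adds an addable $i$-node of depth $u$. If the last surviving $-$ has position $u$, then $\ee i$ removes a removable $i$-node of depth $u-e$. Every member of the class has such a node, and the resulting class is independent of the choices made. If the required sign does not exist, the result is $0$.

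By Lemma~\ref{badlem}(3), the $i$-signature of a good class has the following property.
\begin{equation}\label{gap}
\text{If there is a $+$ in position $u$, then no $-$ has position in $(u,u+e)$.}
\end{equation}

\begin{propn}\label{iscrystal}
The operators $\ee i,\ff i$ send $\calg_\xi$ to $\calg_\xi\cup\{0\}$, and for $C,C'\in\calg_\xi$ we have $\ff iC=C'$ if and only if $\ee iC'=C$. Each operator changes the $i$-signature only by reversing the sign on which it acts and moving its position by $e$.
\end{propn}

\begin{proof}
Suppose the first surviving $+$ has position $u$. It is not immediately preceded by a $+$, since that sign would also survive. So by \eqref{gap} there are no signs with position in $(u,u+e)$, and $\sigma_i(u+e)\le0$. By Lemma~\ref{badlem}(1), $\ff iC$ is good. Adding the node reduces $\sigma_i(u)$ and $\sigma_i(u+e)$ by $1$, so our $+$ is replaced by a $-$ in position $u+e$. This is now the last surviving $-$, so $\ee i\ff iC=C$.

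Similarly, if the last surviving $-$ has position $u+e$, then it is not immediately followed by a $-$. So there are no signs with position in $(u,u+e)$, and $\sigma_i(u)\ge0$, and the argument runs in reverse.
\end{proof}

We define $\calb_\xi\subseteq\calg_\xi$ to be the set of classes obtained from $\varnothing$ by applying operators $\ff i$. Following \cite{st}, say that $\xi$ is \emph{aligned} if $0<y<e$ and $|\theta_m-\theta_{m'}|<e$ for all $m,m'$.

\begin{lemma}\label{aligned}
Suppose $\xi$ is aligned. If the deepest node of $\la$ has depth $u$, then every addable node has depth less than $u+e$. Moreover, $\calb_\xi=\calg_\xi$.
\end{lemma}

\begin{proof}
An addable node either has the form $(0,0,m)$ or adjoins a node of $\la$, which gives the first statement. A deepest node is removable, so if it has residue $i$ then the $i$-signature begins with a $-$. So some $\ee i$ is non-zero on each non-empty good class.
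\end{proof}

When every ladder is a single node, Lemma~\ref{badlem}(3) shows that the signature of a good multipartition just lists its addable and removable $i$-nodes by decreasing depth. So for aligned $\xi$ we recover the crystals of \cite{f2} and \cite{st}.

Other models appear as limits. Consider multipartitions of bounded size, and take $y\ll0$ and $\theta_1\gg\dots\gg\theta_\ell$. Then depths on different diagonals are far apart, so every multipartition is good by Lemma~\ref{badlem}(1), and signatures are read from top to bottom through the components in turn. This is the usual crystal of Kleshchev multipartitions, which is isomorphic to $B(\La)$ (see \cite{am}, where the conjugate convention is used). Taking instead $\theta_m=-y(s_m-\frac m{\ell+1})$ with $s_m\in\kappa_m$, we obtain the crystal of Uglov multipartitions with multicharge $(s_1,\dots,s_\ell)$.

\subsection{Regularisation and crystal isomorphisms}

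Fix $n$, and consider pairs $x,x'$ of different nodes of the same residue whose row and column numbers are at most $n+1$. The equations $d_\xi(x)=d_\xi(x')$ define finitely many hyperplanes in $\bbr^{\ell+1}$, which we call \emph{walls}. A parameter is \emph{generic} if it lies on no wall. We say that $\eta$ \emph{refines} $\xi$ if $d_\xi(x)<d_\xi(x')$ implies $d_\eta(x)<d_\eta(x')$ for all such pairs. Every parameter close enough to $\xi$ refines $\xi$. Here is our first main theorem.

\begin{thm}\label{main}
Let $\xi$ be any parameter.
\begin{enumerate}
\item $\calb_\xi$ is a connected component of $\calg_\xi$, and is isomorphic to $B(\La)$.
\item Suppose $\eta$ refines $\xi$, and $C\in\calb_\xi$ has size at most $n$. Then $C$ contains exactly one good $\eta$-class. This class lies in $\calb_\eta$, and is the image of $C$ under the unique isomorphism $\calb_\xi\to\calb_\eta$.
\end{enumerate}
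\end{thm}

If $\eta$ is generic, this says that $C$ contains a unique $\eta$-good multipartition. We call this the \emph{$\eta$-regularisation} of any member of $C$. So if $\eta$ and $\eta'$ are generic refinements of $\xi$, then $\eta$-regularisation is the isomorphism $\calb_{\eta'}\to\calb_\eta$ in sizes up to $n$, and $\eta'$-regularisation is its inverse.

\begin{eg}
Take $\ell=1$, a rational $y\in[1,e-1]$, and $\eta=y-\epsilon$, $\eta'=y+\epsilon$ for small $\epsilon>0$. By Section~\ref{strandsec}, the $\eta$-good and $\eta'$-good partitions of size at most $n$ are the $A^{y-}$-regular and $A^{y+}$-regular partitions of \cite{f3}. Since $n$ is arbitrary, we recover the main theorem of that paper.
\end{eg}

The theorem rests on the following comparison of signatures.

\begin{propn}\label{refine}
Suppose $\eta$ refines $\xi$. Then every $\eta$-good multipartition of size at most $n$ is $\xi$-good, and the resulting map $\pi$ from good $\eta$-classes to good $\xi$-classes commutes with $\ee i$ and $\ff i$ within this range of sizes.
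\end{propn}

\begin{proof}
In these sizes, classes and signatures depend only on the comparisons of depths used to define refinement. By Lemma~\ref{badlem}(1), so does goodness. So we may replace $\eta$ with $\xi+\epsilon(\eta-\xi)$ for arbitrarily small $\epsilon>0$. Two strands which cross twice still do so after a small change of parameter, which gives the first statement.

The $i$-signature for $\eta$ now falls into blocks, the block for $u$ consisting of the signs with position very close to $u$. The signs in this block add up to the value of $\sigma_i(u)$ for $\xi$. By \eqref{gap}, each block has the form $+\dots+-\dots-$. Cancelling within the blocks therefore produces exactly the $i$-signature for $\xi$. So the operators for $\eta$ and $\xi$ are either both zero, or add or remove nodes in the same $\xi$-ladder.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose $\eta$ refines $\xi$, and $C=\ff{i_t}\cdots\ff{i_1}\varnothing\in\calb_\xi$ with $t\le n$. By Proposition~\ref{refine}, the same expression defines a class $C'\in\calb_\eta$ with $\pi(C')=C$. If $C''$ is any good $\eta$-class with $\pi(C'')=C$, then $\ee{i_1}\cdots\ee{i_t}C''=\varnothing$, so $C''=C'$.

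Thus in sizes up to $n$ we have $\pi^{-1}(\calb_\xi)=\calb_\eta$, and $\pi$ restricts to an isomorphism $\calb_\eta\to\calb_\xi$. Hence the assertion
\begin{quote}
in sizes up to $n$, the set $\calb_\xi\cup\{0\}$ is closed under each $\ee i$, and $\calb_\xi\cong B(\La)$
\end{quote}
holds for $\xi$ if and only if it holds for $\eta$. So its truth is locally constant on $\bbr^{\ell+1}$. It holds for the parameters giving Kleshchev multipartitions, and therefore for all parameters. Each isomorphism is determined by sending $\varnothing$ to the highest-weight vertex, so the isomorphisms for different $n$ are compatible. Both parts follow.
\end{proof}

\section{The Mullineux map}\label{mullsec}

\subsection{Crossing a single wall}

Any two generic parameters can be joined by a path which crosses walls one at a time, so we can compute all our isomorphisms once we understand a single crossing. A wall defined by two nodes in the same component has the form $y=y_0$ with $y_0$ rational. A wall defined by nodes in different components determines the translation carrying one node to the other, and hence determines the pair of strands in which their diagonals correspond.

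\begin{propn}\label{onewall}
Suppose $\xi$ lies on exactly one wall, $\eta$ is a generic refinement of $\xi$, and $\la$ has size at most $n$ and lies in a class in $\calb_\xi$.
\begin{enumerate}
\item Suppose the wall is $y=y_0$ with $y_0\in[1,e-1]$, and $\eta$ lies on the side $y<y_0$. Then the $\eta$-regularisation of $\la$ is obtained by applying the $(e,y_0)$-regularisation of \cite{mb,f3} to each component.
\item Suppose the wall comes from strands $H,H^*$ in different components, named so that $H-H^*$ increases on passing from $\xi$ to $\eta$. Then the $\eta$-regularisation of $\la$ is obtained by drawing these strands for $\xi$, and interchanging them on each bounded maximal interval on which $H<H^*$.
\end{enumerate}
\end{propn}

\begin{proof}
We may take $\eta$ very close to $\xi$. In (1), equivalence is tested component by component. Each component of the $\eta$-regularisation is $\eta$-good, so has no hook of length $et$ and arm length $y_0t-1$. By \cite{mb} each class of partitions has exactly one such member, namely its $(e,y_0)$-regularisation.

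In (2), a class is determined by the other components and by the unordered pairs $\{H(q),H^*(q)\}$ for $q\in\bbz$. The difference $H-H^*$ takes values in $e\bbz$, so it cannot change sign without vanishing. So any member of the class is obtained by interchanging the strands on some of the maximal intervals where they differ, and these intervals must be bounded. A bounded interval with $H<H^*$ gives two crossings for $\eta$. So in the $\eta$-good member we have $H>H^*$ on all the bounded intervals.
\end{proof}

\subsection{An algorithm in arbitrary level}

Put $\kappa'=(-\kappa_\ell,\dots,-\kappa_1)$. The \emph{Mullineux map} for Ariki--Koike algebras (see \cite{jl2}) sends the Kleshchev multipartition $\ff{i_t}\cdots\ff{i_1}\varnothing$ for $\kappa$ to the Kleshchev multipartition $\ff{-i_t}\cdots\ff{-i_1}\varnothing$ for $\kappa'$. Let $\la'$ be obtained from $\la$ by conjugating each component and reversing the order of the components. Given $n$, take generic parameters
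\[
\xi=(1-\epsilon;\theta_1,\dots,\theta_\ell),\qquad\xi'=(e-1+\epsilon;\theta_\ell,\dots,\theta_1)
\]
with $\epsilon>0$ small and $\theta_1\gg\dots\gg\theta_\ell$.

\begin{cory}\label{mull}
Let $\la$ be a Kleshchev multipartition of $n$. Using the residues $\kappa'$, choose a path from $\xi'$ to $\xi$ along which $y$ weakly decreases and walls are crossed one at a time. Start with $\la'$, and apply Proposition~\ref{onewall} at each wall. The result is the image of $\la$ under the Mullineux map.
\end{cory}

\begin{proof}
The components of a $\xi$-good multipartition are $e$-regular, and the depths of the addable and removable $i$-nodes in such a component decrease from top to bottom \cite[Section 3.2]{f3}. So $\calb_\xi$ is the Kleshchev crystal in sizes up to $n$. The map $\la\mapsto\la'$ turns $\xi$-depths into $\xi'$-depths and negates residues. So the Mullineux map is this map followed by the isomorphism $\calb_{\xi'}\to\calb_\xi$, and Theorem~\ref{main} applies.
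\end{proof}

\section{Regularisation and decomposition numbers}

Now we show that the labels in our crystals give composition factors of Specht modules.

\subsection{Background and statement of the theorem}

Let $\mathcal H_n$ be the cyclotomic KLR algebra of type $A^{(1)}_{e-1}$ and weight $\La$ over an arbitrary field. By \cite{bk}, these algebras include the Ariki--Koike algebras with integral parameters in quantum characteristic $e$, and the group algebras of the symmetric groups in characteristic $e$. We ignore gradings until Section~\ref{gradedsec}.

Regard $B(\La)$ as a subset of $B(\infty)$, with Kashiwara's starred operators $\ee i^*$. Given $b\in B(\La)$ and residues $i_1,i_2,\dots$, the \emph{string} $(a_1,a_2,\dots)$ of $b$ is defined by applying $\ee{i_1}^*$ as many times as possible, say $a_1$ times, then applying $\ee{i_2}^*$ as many times as possible, say $a_2$ times, and so on. We use the following facts.
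\begin{itemize}
\item[(H1)] For each multipartition $\la$ there is a Specht module $S^\la$, whose character is the sum of the residue sequences of the standard $\la$-tableaux. There are exact divided-power restriction functors $E_j^{(h)}$, and $[E_j^{(h)}S^\la]=\sum_K[S^{\la\setminus K}]$ in the Grothendieck group, summing over all sets $K$ of $h$ removable $j$-nodes \cite{kl,bkw,kmr}.
\item[(H2)] Restriction makes the simple modules into the crystal $B(\La)$, and the starred operators are given by restriction at the other end of a word \cite[Section 7]{lv}. In particular, for each $t$ the character of the simple module $D_b$ contains a word beginning $i_1^{a_1}\cdots i_t^{a_t}$.
\end{itemize}

If $\xi$ is aligned and $\la$ is good, the class of $\la$ corresponds to some $b\in B(\La)$ by Lemma~\ref{aligned} and Theorem~\ref{main}, and we write $D_\xi^\la=D_b$. Every simple module arises from exactly one class. If $\la$ and $\mu$ have the same multiset of residues, write $\mu\cls\la$ if $N_j^\mu(u)\le N_j^\la(u)$ for all $j$ and $u$. This induces a partial order on classes.

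Say that $\xi$ is \emph{integral} if it is aligned, its entries are integers, and $\theta_m\equiv-y\kappa_m\pmod e$ for each $m$. Such parameters exist for every $\kappa$ and every $y\in\{1,\dots,e-1\}$. For integral $\xi$ every $i$-node has depth congruent to $-yi$ modulo $e$, so there are no crossings and \emph{every} multipartition is good.

\begin{thm}\label{decomp}
Suppose that $\xi$ is integral, or that $\ell=1$ and $y\in[1,e-1]$. Let $\la$ be good, and let $\mu$ be any multipartition.
\begin{enumerate}
\item If $[S^\mu:D_\xi^\la]\ne0$, then $\mu\cls\la$.
\item $[S^\la:D_\xi^\la]=1$.
\end{enumerate}
\end{thm}

Each of Fayers's models is labelled by an arm sequence $A=A^{y\pm}$ with $y\in[1,e-1]$, and by Theorem~\ref{main} its vertices represent the good $y$-classes. So we obtain the following.

\begin{cory}
Suppose $\ell=1$, and $A$ is an arm sequence. The rows of the decomposition matrix labelled by the $A$-regular partitions form a square matrix which is unitriangular in a suitable order. The resulting bijection between $A$-regular partitions and simple modules is the crystal isomorphism.
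\end{cory}

To prove part (1) of the theorem we use strings. Given $i_1,i_2,\dots$, let $\tau_0=\varnothing$, and let $\tau_t$ be obtained from $\tau_{t-1}$ by adding all its addable $i_t$-nodes.

\begin{lemma}\label{word}
Suppose $[S^\mu:D_b]\ne0$, and $b$ has string $(a_1,a_2,\dots)$. Then $\mu\cap\tau_t$ contains at least $\sum_{s\le t,\,i_s=j}a_s$ nodes of residue $j$.
\end{lemma}

\begin{proof}
By (H1) and (H2), some standard $\mu$-tableau has residue sequence beginning $i_1^{a_1}\cdots i_t^{a_t}$. Nodes of equal residue are not adjacent, so the nodes giving the factor $i_s^{a_s}$ are all addable nodes of the shape filled by the earlier factors. By induction they lie in $\tau_s$.
\end{proof}

\subsection{Integral parameters}

\begin{proof}[Proof of Theorem~\ref{decomp}(1) for integral $\xi$]
List the ladders $\call_1,\call_2,\dots$ in order of weakly increasing depth, and let $\call_s$ have depth $u_s$ and residue $i_s$. Each residue occurs infinitely often, and $i_s\ne i_{s+1}$. We claim that if $\la$ corresponds to $b$, then the string of $b$ is given by $a_s=|\la\cap\call_s|$.

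By Kashiwara's embedding theorem (see \cite[Section 2]{nz}), $\ff i$ acts on a string by adding $1$ to $a_s$, where $s$ is the least index with $i_s=i$ which maximises
\[
\beta_s=a_s+\sum_{t>s}\bigl(2[i_t=i]-[i_t=i+1]-[i_t=i-1]\bigr)a_t.
\]
Suppose the claim holds for $\la$, and sum the formula in Lemma~\ref{sigma} over $u>u_s$. Since $\xi$ is aligned, $\omega_i$ contributes nothing. There are no $(i+1)$-nodes with depth in $(u_s-y,u_s]$, no $(i-1)$-nodes with depth in $(u_s-e+y,u_s]$, and no $i$-nodes with depth in $(u_s-e,u_s)$. So $\sum_{u>u_s}\sigma_i^\la(u)=-\beta_s$. The position of the first surviving $+$ in the signature is the least $u_s$ which minimises this sum. So the two rules for $\ff i$ agree, and the claim follows by induction.

A node which can be added to a multipartition contained in $\call_1\cup\dots\cup\call_{s-1}$ has depth less than $u_s+e$. If it is an $i_s$-node, it therefore has depth at most $u_s$. Hence $\tau_t\subseteq\call_1\cup\dots\cup\call_t$ for all $t$. By Lemma~\ref{word}, $\mu$ has at least as many $j$-nodes of depth less than $u$ as $\la$ does, for all $j$ and $u$. So $\mu\cls\la$.
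\end{proof}

\subsection{Non-integral parameters in level one}

In this subsection we assume that $\ell=1$, that $y\in(1,e-1)$ is irrational, and that $\la$ is good, corresponding to $b\in B(\La_0)$. The nodes of bounded depth need no longer form one of the partitions $\tau_t$. Our plan is to replace the line of constant depth with two lines of integral slope.

Put $k=\lfloor y\rfloor$, and for any point $(r,c)\in\bbz^2$ define
\[
L=kr+(e-k)c,\qquad R=(k+1)r+(e-k-1)c.
\]
Then $L-R=c-r$, and $d=(k+1-y)L+(y-k)R$ increases with both $L$ and $R$. The map $(L,R)$ identifies the points of residue $j$ with a coset of $e\bbz^2$. A \emph{$j$-cone} is the set of all points of residue $j$ with $L\ge L(x)$ and $R\ge R(x)$, for some point $x$ of residue $j$ which we call the \emph{corner}.

Let $\Om_j$ be the set of $j$-nodes not in $\la$, and $\overline\Om_j$ the smallest $j$-cone containing it. For a set $T$ of points, $T^{\ge u}$ and $T^{<u}$ denote the subsets of depth at least $u$ and less than $u$.

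\begin{lemma}\label{convex}
Suppose $x$ is a point of residue $j$, and $x',x''\in\Om_j$ satisfy $L(x')\le L(x)\le L(x'')$ and $R(x'')\le R(x)\le R(x')$. Then $x\in\Om_j$. In particular, the corner of $\overline\Om_j$ is the shallowest node of $\Om_j$.
\end{lemma}

\begin{proof}
Let $g_p$ be the first node on diagonal $p$ outside $\la$. If there are $w$ rises between $p$ and $p+e$, then $L(g_{p+e})-L(g_p)=e(w-k)$ and $R(g_{p+e})-R(g_p)=e(w-k-1)$. By \eqref{unimodal}, $w\le k$ for $p<p_0$ and $w\ge k+1$ for $p\ge p_0$.

The diagonals of $x',x,x''$ satisfy $p'\le p\le p''$. If $p<p_0$, then $L(x)\ge L(x')\ge L(g_{p'})\ge L(g_p)$. If $p\ge p_0$, then $R(x)\ge R(x'')\ge R(g_{p''})\ge R(g_p)$. In either case $x\in\Om_j$.
\end{proof}

We compute strings geometrically. Identify the node $(r,c)$ with the monomial $X^rY^c$ in $P=\mathbb C[X,Y]$, and grade $P$ by residue. Nakajima's Lagrangian quiver varieties for $\La_0$ parametrise the finite-dimensional graded quotients $M=P/J$ on which $X$ and $Y$ are nilpotent. Their irreducible components $Z_b$ are indexed by $B(\La_0)$. We need three known properties of a general point $M\in Z_b$. The first two are due to Kashiwara and Saito \cite{ks,saito}, and the third to Sam and Tingley \cite{st}.
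\begin{itemize}
\item[(G1)] The space $\soc_jM$ of elements of $M_j$ killed by $X$ and $Y$ has dimension $t=\max\{s\mid\ee j^sb\ne0\}$, and $M/\soc_jM$ is a general point of $Z_{\ee j^tb}$.
\item[(G2)] Put $M(0)=M$, and obtain $M(s)$ from $M(s-1)$ by replacing its part of degree $i_s$ with that of $XM(s-1)+YM(s-1)$. Then the dimensions of the quotients $M(s-1)/M(s)$ form the string of $b$.
\item[(G3)] $Z_b$ contains the quotient of $P$ by the monomials outside $\la$; this is the limit of $M$ under the torus action defined by depth. Consequently the nodes of $\la$ form a basis of $M$.
\end{itemize}

For a set $T$ of points of residue $j$, let $\rk(T)$ be the dimension of the subspace of $M$ spanned by the nodes in $T$. By (G3), $\rk(T)\ge|T\cap\la|$, and we say that $T$ is \emph{closed} if equality holds. This means that each node in $T$ is a linear combination of nodes in $T\cap\la$, so an intersection of closed sets is closed. Define
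\[
\rho(T,u)=\rk(T)+\#\{j\text{-nodes of depth at least $u$ not in }T\}.
\]
Then
\begin{equation}\label{rho}
\rho(T,u)\ge N_j^\la(u),
\end{equation}
with equality if and only if $T$ is closed, $\Om_j^{\ge u}\subseteq T$ and $T^{<u}\cap\la$ is empty. The key step is to show that equality is attained by a cone.

\begin{propn}\label{cone}
Let $M=P/J$ be a general point of $Z_b$, and $j$ any residue.
\begin{enumerate}
\item $J_j$ is contained in the span of the nodes in $\overline\Om_j$.
\item For each $u\in\bbr$ there is a closed $j$-cone $Q\subseteq\overline\Om_j$ with $\Om_j^{\ge u}\subseteq Q$ and $Q^{<u}\subseteq\Om_j$.
\end{enumerate}
\end{propn}

\begin{proof}
Part (1) implies that $\overline\Om_j$ is closed. So in proving (2) we may ignore the condition $Q\subseteq\overline\Om_j$, and intersect with $\overline\Om_j$ afterwards.

We use induction on $|\la|$. If $\la=\varnothing$, then (1) is clear and all sets are closed. Take $Q$ to be the smallest cone containing $\Om_j^{\ge u}$. For $x\in Q^{<u}$ there are $x',x''\in\Om_j^{\ge u}$ with $L(x')\le L(x)$ and $R(x'')\le R(x)$. These nodes are deeper than $x$, so Lemma~\ref{convex} gives $x\in\Om_j$.

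Now suppose $\la\ne\varnothing$, and choose $j$ with $\ee j\la\ne0$. Let $\la^0=\ee j^t\la$ with $t$ maximal. Let $x_1,\dots,x_h$ be the addable $j$-nodes of $\la^0$ whose signs survive, deepest first, so that $\la^s=\la^0\cup\{x_1,\dots,x_s\}$ equals $\ff j^s\la^0$, and $\la=\la^t$. Put $M^0=M/\soc_jM=P/J^0$. The inductive hypothesis applies to $M^0$, and gives the result for all residues other than $j$.

Define $M^h=P/J^h$, where $J^h_j=XJ_{j+1}+YJ_{j-1}$ and $J^h_i=J_i$ for $i\ne j$. There are surjections $M^h\to M\to M^0$, and a complex
\begin{equation}\label{koszul}
M^0_j\xrightarrow{\ (Y,-X)\ }M_{j+1}\oplus M_{j-1}\xrightarrow{\ (X,Y)\ }M^h_j
\end{equation}
whose first map is injective, because $\soc_jM^0=0$. The second map is surjective modulo the monomial $1$. Summing Lemma~\ref{sigma} over all $u$, we deduce that $\dim M^h\le\dim M^0+h$. On the other hand, (G1) allows us to write $M^0=M'/\soc_jM'$ for a general point $M'$ of the component labelled by $\la^h$, and $M'$ is a quotient of $M^h$. So $M^h=M'$, and $\la^h$ is a basis of $M^h$. We use superscripts $0$ and $h$ for the versions of $\Om_j$, $\rk$ and $\rho$ belonging to $M^0$ and $M^h$.

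If $t<h$, then $\Om_j$ and $\Om_j^0$ have the same shallowest node, so (1) follows from Lemma~\ref{convex} and the inclusion $J\subseteq J^0$. If $t=h$, then $J=J^h$, and (1) follows because $X\Om_{j+1}\cup Y\Om_{j-1}\subseteq\Om_j$.

For (2), let $Q^0$ be a cone satisfying (2) for $M^0$ and $u$. Let $x_1,\dots,x_s$ be those of $x_1,\dots,x_h$ with depth at least $u$; they lie in $Q^0$. If $t\le s$ then we can take $Q=Q^0$, since $\rk(Q^0)\le\rk^0(Q^0)+t=|Q^0\cap\la|$.

So assume $t>s$. Put $x=x_{s+1}$, and choose $u'\in(d(x),u]$ such that no node has depth in $(d(x),u')$. Take cones $Q_{j+1}$ and $Q_{j-1}$ satisfying (2) for the residues $j+1$ and $j-1$ and the depths $u'-y$ and $u'-e+y$. Put
\[
Q_+=XQ_{j+1},\qquad Q_-=YQ_{j-1},\qquad\Om_+=X\Om_{j+1},\qquad\Om_-=Y\Om_{j-1},
\]
so that
\begin{equation}\label{pm}
\Om_\pm^{\ge u'}\subseteq Q_\pm\subseteq\overline\Om_\pm,\qquad Q_\pm^{<u'}\subseteq\Om_\pm\subseteq\Om_j^h.
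\end{equation}
Let $Q'=Q_+\cup Q_-$. We finish in three steps.

\smallskip\noindent\emph{Step 1: $Q'$ is a cone.}
Translate and rescale the coordinates $(L,R)$ so that $x=(0,0)$ and $XYx=(1,1)$. We have $x\in\la^h$ and $XYx\in\Om_\pm$, so by \eqref{pm} each of $Q_\pm$ contains $(1,1)$ but not $(0,0)$. So its corner $(\alpha,\beta)$ has $\max\{\alpha,\beta\}=1$.

Suppose $\alpha\le0$, so that $\beta=1$. Since $Q_\pm\subseteq\overline\Om_\pm$, some point of $\Om_\pm$ has first coordinate at most $0$. As $\Om_\pm$ is stable under multiplication by $XY$, it contains a point $(0,\gamma)$, and $\gamma\ne0$. If $\gamma<0$, it also contains $(-\gamma,0)$, which has depth at least $u'$ but is not in $Q_\pm$; this contradicts \eqref{pm}. So $\Om_j^h$ contains a point $(0,\gamma)$ with $\gamma>0$.

In the same way, if either corner has $\beta\le0$, then $\Om_j^h$ contains a point $(\gamma',0)$ with $\gamma'>0$. By Lemma~\ref{convex} for $\la^h$, these conclusions cannot both hold. So both corners have $\alpha=1$ or both have $\beta=1$, and one of $Q_\pm$ contains the other.

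\smallskip\noindent\emph{Step 2: $Q'$ is closed for $M^h$, and contains $(\Om_j^h)^{\ge u'}$.}
Let $T_+$ and $T_-$ be the sets of nodes in $Q_{j+1}$ and $Q_{j-1}$, multiplied by $X$ and $Y$ respectively. Put $T=T_+\cup T_-$ and $U=(XY)^{-1}(T_+\cap T_-)$. Restricting \eqref{koszul} to the spans of these sets gives
\[
\rk^h(T)+\rk^0(U)\le\rk(Q_{j+1})+\rk(Q_{j-1}).
\]
Each $j$-node $g$ satisfies
\[
[g\notin T]+[g\in XYP\setminus XYU]=[g\in XP\setminus T_+]+[g\in YP\setminus T_-]+[g=1].
\]
We sum this over the $j$-nodes of depth at least $u'$ and add the previous inequality. Since $Q_{j\pm1}$ give equality in \eqref{rho}, we get
\[
\rho^h(T,u')+\rho^0(U,u'-e)\le N_{j+1}^{\la^0}(u'-y)+N_{j-1}^{\la^0}(u'-e+y)+\sum_{w\ge u'}\omega_j(w).
\]
Now \eqref{rho} for $U$, together with Lemma~\ref{sigma}, gives
\[
\rho^h(T,u')\le N_j^{\la^0}(u')+\sum_{w\ge u'}\sigma_j^{\la^0}(w)=N_j^{\la^0}(u')+s=N_j^{\la^h}(u').
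\]
Here the sum equals $s$ because all the signs preceding that of $x_{s+1}$ cancel among themselves, apart from those of $x_1,\dots,x_s$. By \eqref{pm}, every point of $Q'\setminus T$ has depth at least $u'$, so $\rho^h(Q',u')\le\rho^h(T,u')$. So $Q'$ gives equality in \eqref{rho} for $M^h$ and $u'$, as required.

\smallskip\noindent\emph{Step 3: the cone $Q=Q^0\cap Q'$ has the required properties.}
The set $\Om_j^{\ge u}=(\Om_j^h)^{\ge u}$ lies in both $Q^0$ and $Q'$. By \eqref{pm}, $Q'$ contains none of $x_{s+1},\dots,x_h$. Since $Q^{<u}\subseteq\Om_j^0$, this gives $Q^{<u}\subseteq\Om_j$.

The function $\rk^h-\rk^0$ is the dimension of the intersection of a span with the kernel of $M^h\to M^0$, so it increases with the set. Using this and the submodularity of $\rk^0$, we find that
\begin{align*}
\rk(Q)\le\rk^h(Q)&\le\rk^0(Q)+\rk^h(Q')-\rk^0(Q')\\
&\le\rk^0(Q^0)+\rk^h(Q')-\rk^0(Q^0\cup Q')\\
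&\le|Q^0\cap\la^0|+|Q'\cap\la^h|-|(Q^0\cup Q')\cap\la^0|\\
&=|Q\cap\la^0|+|Q'\cap\{x_1,\dots,x_s\}|=|Q\cap\la|.
\end{align*}
So $Q$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{decomp}(1) for $\ell=1$]
The case $y\in\bbz$ has been dealt with. Otherwise we may assume $y$ is irrational: choose an irrational refinement $\eta$ close to $y$ and replace $\la$ with its $\eta$-regularisation. This does not change the simple module, and the inequalities for $\eta$ include those for $y$.

Given $j$ and $u$, take $Q$ as in Proposition~\ref{cone}, with corner having coordinates $(L_0,R_0)$. The first node of $Q$ on a diagonal $p$ of residue $j$ lies in column
\[
\max\bigl\{0,\ (L_0+kp)/e,\ (R_0+(k+1)p)/e,\ p\bigr\}.
\]
This function of $p$ is convex, and equals $\max\{0,p\}$ for large $|p|$. If it increases by $w$ between $p$ and $p+e$, join these diagonals by $e-w$ falls followed by $w$ rises. We obtain the boundary of a partition $\tau$ whose $j$-nodes are exactly the $j$-nodes outside $Q$. By convexity no rise is followed $e$ steps later by a fall, so $\tau$ is an $e$-core.

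Every $e$-core can be built from $\varnothing$ by repeatedly adding all the addable nodes of some residue, so $\tau=\tau_t$ for a suitable sequence $i_1,\dots,i_t$. The module $M(s)$ in (G2) is spanned by the nodes outside $\tau_s$. Hence the string of $b$ satisfies
\[
\sum_{s\le t,\ i_s=j}a_s=\dim M_j-\rk(Q)=\dim M_j-|Q\cap\la|.
\]
Both $\la$ and $\mu$ have $\dim M_j$ nodes of residue $j$, so Lemma~\ref{word} gives $|Q\cap\mu|\le|Q\cap\la|$. Therefore $N_j^\mu(u)\le\rho(Q,u)=N_j^\la(u)$.
\end{proof}

\subsection{Multiplicity one}\label{multsec}

Now we complete the proof of the theorem, treating both cases together.

\begin{proof}[Proof of Theorem~\ref{decomp}(2)]
We use induction on $|\la|$, and for fixed size we use downward induction on the order $\cls$. Suppose $\la\ne\varnothing$, and let a deepest node of $\la$ have depth $u_1$ and residue $j$. Let $u_0$ be the greatest depth of a removable $j$-node such that no removable $j$-node has depth in $(u_0-e,u_0)$. Let $K$ be the set of removable $j$-nodes of depth at least $u_0$, and put $h=|K|$ and $\la^-=\la\setminus K$. By the choice of $u_0$,
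\begin{equation}\label{cover}
\text{for each $w\in(u_0,u_1+e)$ there is $x\in K$ with $0<w-d(x)<e$.}
\end{equation}
So by Lemmas~\ref{badlem}(3) and~\ref{aligned}, $\la$ has no addable $j$-node of depth greater than $u_0$. If we remove the nodes of $K$ in order of increasing depth, the sum in Lemma~\ref{badlem}(1) vanishes at each stage. So $\la^-$ is good.

If $K'\ne K$ is another set of $h$ removable $j$-nodes, then $N_j^{\la\setminus K'}(u_0)>N_j^{\la^-}(u_0)$. So (H1), part (1) and induction give
\begin{equation}\label{one}
[E_j^{(h)}S^\la:D_\xi^{\la^-}]=[S^{\la^-}:D_\xi^{\la^-}]=1.
\end{equation}
Hence $S^\la$ has a unique composition factor $D_\xi^\nu$ with $[E_j^{(h)}D_\xi^\nu:D_\xi^{\la^-}]\ne0$, and this factor has multiplicity $1$. By part (1), $\la\cls\nu$. We must show that $\nu$ is equivalent to $\la$.

Suppose not. Then by induction $D_\xi^\nu$ occurs in $S^\nu$, so $\nu\setminus K'\cls\la^-$ for some set $K'$ of $h$ removable $j$-nodes of $\nu$. It follows that $n_i^\nu=n_i^\la$ for $i\ne j$, and that $N_j^\nu(u)=N_j^\la(u)$ for $u\le u_0$. So the deepest ladder $\call$ in which $\nu$ and $\la$ have different numbers of nodes has residue $j$ and depth $w>u_0$, and $|\nu\cap\call|>|\la\cap\call|$.

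If $w\ge u_1+e$, then a node of $\nu\cap\call$ is not of the form $(0,0,m)$, so it adjoins a $(j\pm1)$-node of $\nu$ of depth greater than $u_1$. This is impossible, so $u_0<w<u_1+e$. If $\xi$ is integral then $u_0=u_1\equiv w\pmod e$, and we have a contradiction.

So assume $\ell=1$ and $y\notin\bbz$. The number of nodes of $\call$ lying in the top row or directly below a node of $\la$ equals the corresponding number for $\nu$, which is at least $|\nu\cap\call|$. So one of these nodes is outside $\la$, and its diagonal $p'$ satisfies $H(p')=w$ and is followed by a rise. Using columns in the same way, we find a diagonal $p''$ of residue $j$ which satisfies $H(p'')=w$ and is preceded by a fall. Take $x$ as in \eqref{cover}, lying on diagonal $p$, and put $\delta=w-d(x)\in(0,e)$. Then
\begin{align*}
H(p')-H(p)&=\delta-e,&H(p'+1)-H(p+1)&=\delta,\\
H(p''-1)-H(p-1)&=\delta,&H(p'')-H(p)&=\delta-e.
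\end{align*}
Since $\la$ is good, a crossing of $H(q+et)$ and $H(q)$ with $t>0$ takes their difference from negative to positive. So $p''<p<p'$. But $H(p)$ exceeds both $H(p'')$ and $H(p')$, contradicting \eqref{unimodal}.
\end{proof}

\subsection{Graded decomposition numbers}\label{gradedsec}

Finally we take $\ell=1$ and find the degree of our composition factor. Simple modules are graded so as to be self-dual. Specht modules are graded as in \cite{bkw,kmr}, in the convention suited to $e$-regular partitions: when an $i$-node is added to a tableau, the degree increases by the number of addable $i$-nodes above it minus the number of removable $i$-nodes above it. Let $z(\la)$ be the number of hooks of $\la$ which have length $et$ and arm length less than $yt$ for some $t\ge1$.

\begin{thm}\label{graded}
Suppose $\ell=1$, $y\in[1,e-1]$ and $\la$ is good. Then $[S^\la:D_y^\la]_v=v^{z(\la)}$.
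\end{thm}

\begin{proof}
We use induction on $|\la|$, with the notation of Section~\ref{multsec}. Normalise $E_j^{(h)}$ to commute with duality. The graded multiplicity of $D_y^{\la^-}$ in $E_j^{(h)}D_y^\la$ is a single power of $v$ and is invariant under $v\mapsto v^{-1}$, so it equals $1$. The graded form of \eqref{one} is therefore $[S^\la:D_y^\la]_v=v^a[S^{\la^-}:D_y^{\la^-}]_v$, where
\[
a=\sum_{x\in K}\bigl(\#\{\text{addable $j$-nodes of $\la$ above }x\}-\#\{\text{removable $j$-nodes of $\la^-$ above }x\}\bigr).
\]
It remains to show that $a=z(\la)-z(\la^-)$.

A hook of length $et$ is counted by $z$ exactly when its fall ends at a smaller value of $H$ than its rise. Adding a $j$-node $x$ on diagonal $p$ interchanges the two steps at $p$. Let $q$ be another diagonal of residue $j$, and put $\chi(q)=1$, $-1$ or $0$ according as it carries an addable node, a removable node or neither. Comparing the steps at $p$ and $q$, we see that $q$ contributes to the change in $z$ the amount
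\[
\chi(q)\,[H(q)<d(x)+e]\quad\text{if }q>p,\qquad\chi(q)\,[H(q)>d(x)]\quad\text{if }q<p.
\]
Now add the nodes of $K$ to $\la^-$ one at a time. For two nodes of $K$, the two contributions they make to each other cancel. Any other diagonal with $\chi(q)\ne0$ has $H(q)\le u_0\le d(x)$, so it contributes $\chi(q)$ if $q>p$, and $0$ otherwise. The total is $a$.
\end{proof}

In particular, each partition visited by Fayers's algorithm for the Mullineux map labels a Specht module containing, exactly once, the simple module labelled by the output.

\begin{eg}
For $e=3$, the algorithm applied to $(6,2,1)$ in \cite[Section 4.2]{f3} runs as follows:
\[
(3,2,1^4)\xrightarrow{\ y=2\ }(4,1^5)\xrightarrow{\ y=4/3\ }(5,1^4)\xrightarrow{\ y=1\ }(5,2^2).
\]
By Theorem~\ref{graded}, over any field the simple module $D^{(5,2^2)}$ occurs in these four Specht modules with graded multiplicities $v^3$, $v^2$, $v$ and $1$.
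\end{eg}

\end{document}
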